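# Bow metrics are hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph satisfies the (λ,μ)-bow condition if any two geodesics that overlap end to end in more than λ edges form a walk whose length is within μ of the distance between its ends. Dragan, Ducoffe, Habib and Viennot conjectured that this forces Gromov hyperbolicity. We prove the conjecture with the bound O((λ+1)(μ+1) log(λ+2)), which is optimal up to the logarithm. We also improve the doubly exponential bound in Papasoglu's thin bigon theorem to a single exponential, and show that the true dependence is at least quadratic.

## 1. Introduction

Graphs are connected and unweighted. They need not be finite or locally finite. Write xy for the distance between x and y, B(z,r) for the closed ball, and I(x,y) = {z : xz + zy = xy}. The *hyperbolicity* of G is

$$\delta(G)=\sup_{x,y,u,v}\tfrac12\bigl(xy+uv-\max\{xu+yv,\;xv+yu\}\bigr).$$

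### Bow metrics

A graph satisfies the **(λ,μ)-bow condition** if

$$v\in I(u,w),\quad w\in I(v,x),\quad vw>\lambda\quad\Longrightarrow\quad ux\ge uv+vw+wx-\mu .$$

Dragan and Ducoffe [DD] introduced this condition and showed that every δ-hyperbolic graph satisfies it with (λ,μ) = (δ,2δ). Dragan, Ducoffe, Habib and Viennot [DDHV] conjectured the converse: the hyperbolicity of a graph is bounded in terms of λ and μ. This is false for general geodesic spaces, since the Euclidean plane satisfies the (0,0)-bow condition.

The best previous results known to me are the following.

- For λ = 0, which is Chepoi's α_μ-metric property, δ(G) ≤ 3(μ+1)/2 [DD].
- The conjecture holds for meshed graphs, graphs with convex balls, generalized Helly graphs, and graphs whose interval thinness or metric triangles are bounded [DDHV].
- If the bow condition always bounds interval thinness by some function of λ and μ, then it bounds hyperbolicity by a double exponential of that function [DDHV, Theorem 2].

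We prove the conjecture in full.

**Theorem 1.** Let λ,μ ≥ 0 be integers. Every graph G satisfying the (λ,μ)-bow condition has

$$\delta(G)\le(\lambda+1)(2\mu+3)\bigl(8\lceil\log_2(\lambda+1)\rceil+43\bigr).$$

The product of the two parameters is unavoidable.

**Theorem 2.** For all integers λ ≥ 2 and μ ≥ 8, some finite graph satisfies the (λ,μ)-bow condition and has hyperbolicity at least (λ−1)(μ−8)/15 − 3.

Theorem 1 also yields a characterization of hyperbolic geodesic spaces (Corollary 9).

### Thin bigons

The *interval thinness* τ(H) of a graph H is the supremum of zz′ over all x,y and all z,z′ ∈ I(x,y) with xz = xz′. Let ΣG be G with every edge subdivided once, and put

$$f(\nu)=\sup\{\delta(G):\tau(\Sigma G)\le\nu\}.$$

Papasoglu's thin bigon theorem [P] says that f(ν) is finite. The best bound recorded in [CCPP, DD, DDHV] is doubly exponential, and comes from the quantitative proof of Chatterji and Niblo [CN]. Chalopin, Chepoi, Papasoglu and Pecatte [CCPP, §2.2] asked how f grows, and in particular whether it grows faster than linearly.

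**Theorem 3.** For every even ν ≥ 2,

$$\tfrac12\lfloor \nu/20\rfloor^2\;\le\; f(\nu)\;\le\;433\,\nu^4\,2^{3\nu/2}.$$

The lower bound holds for finite planar graphs of maximum degree at most 4.

So f is superlinear, and the upper bound loses one exponential. Taking ν even is no restriction, because ΣG is bipartite.

### Method

We follow the geodesic quadrangle method that Wu and Zhang [WZ], building on [BKM], used to bound the hyperbolicity of graphs without long induced cycles. A quadruple with large four-point defect spans a quadrangle whose opposite sides are far apart. One then applies the hypothesis on the graph to the middle portions of the sides. The starting point is their "Z-walk" inequality.

**Lemma 4** [WZ]. If p ∈ I(x,u) and q ∈ I(y,v), then xy + uv ≤ xu + yv + 2pq.

*Proof.* Add xy ≤ xp + pq + qy and uv ≤ up + pq + qv. ∎

Wu and Zhang find a long induced cycle in the quadrangle. We find a violation of the bow condition in the middle of one side. The main new step is Lemma 6, which allows the bow condition to be applied repeatedly without the errors μ adding up.

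## 2. Proof of Theorem 1

Let G satisfy the (λ,μ)-bow condition. Put

$$\ell=\lambda+1,\qquad K=\ell(2\mu+3),\qquad j=\lceil\log_2\ell\rceil,\qquad R=(4j+21)K .$$

The bound to be proved is 2R + K.

Define the *excess* e(z;a,b) = az + zb − ab. It is a nonnegative integer, symmetric in a and b. The triangle inequality gives

$$b'\in I(z,b)\quad\Longrightarrow\quad e(z;a,b')\le e(z;a,b).\tag{1}$$

### 2.1 Approximate overlaps

The first lemma uses the integrality of distances. It is the step that fails in the Euclidean plane.

**Lemma 5.** Let α = e(p;a,q) and β = e(q;p,b). If pq ≥ ℓ(α+β+1), then

$$aq+pb\le pq+ab+\mu .$$

Equivalently, e(p;a,b) ≤ α + μ.

*Proof.* Let p = p₀, …, pₙ = q be a geodesic. Then

$$\sum_{i<n}(1+ap_i-ap_{i+1})=\alpha,\qquad \sum_{i<n}(1+bp_{i+1}-bp_i)=\beta .$$

All terms are nonnegative integers. So on all but at most α+β edges, the distance from a increases by one and the distance from b decreases by one.

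The geodesic contains α+β+1 edge-disjoint subpaths of length ℓ. One of them, running from v to w, has no exceptional edge. Hence v ∈ I(a,w), w ∈ I(v,b) and vw > λ. The bow condition gives av + vb ≤ ab + μ. Therefore

$$aq+pb\le(av+vq)+(pv+vb)\le pq+ab+\mu .\qquad∎$$

We record a special case:

$$z\in I(a,p),\quad zp\ge K,\quad e(p;a,b)\le2\mu+2\quad\Longrightarrow\quad e(z;a,b)\le\mu .\tag{2}$$

To see this, apply Lemma 5 to the pair (z,p). Here α = 0, and (1) gives β = e(p;z,b) ≤ e(p;a,b) ≤ 2μ+2.

### 2.2 Hidden pairs

Call an ordered pair (x,y) **hidden from z** if, for every vertex a,

$$z\in I(a,x)\quad\Longrightarrow\quad e(z;a,y)\le\mu .$$

Call an oriented path hidden from z if its pair of endpoints is. A path of length zero is hidden from every vertex.

**Lemma 6.** Suppose that zx, zy ≥ 2K, and that (x,y) and (y,w) are hidden from every vertex of B(z,2K). Then (x,w) is hidden from z.

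*Proof.* Let z ∈ I(a,x). Choose p ∈ I(z,x) with zp = K. Then p ∈ I(a,x) and z ∈ I(a,p). Since py ≥ K, we can choose q ∈ I(p,y) with pq = K. Both p and q lie in B(z,2K).

As (x,y) is hidden from p, we have e(p;a,y) ≤ μ. By (1), e(p;a,q) ≤ μ.

As (y,w) is hidden from q and q ∈ I(p,y), we have e(q;p,w) ≤ μ.

Since K ≥ ℓ(2μ+1), Lemma 5 gives e(p;a,w) ≤ 2μ. Now (2) gives e(z;a,w) ≤ μ. ∎

Repeated bisection, as in the classical proof of exponential divergence [BH, Chapter III.H], gives the following.

**Lemma 7.** Let k ≥ 0 be an integer. A path of length at most 2ᵏ(μ+1), at distance at least (2k+1)K from z, is hidden from z.

*Proof.* Let the path run from x to y. If k = 0 and z ∈ I(a,x), then e(x;a,y) ≤ 2xy ≤ 2μ+2. So (2) applies with p = x.

If k ≥ 1, split the path into two parts of length at most 2ᵏ⁻¹(μ+1). Each part is at distance at least (2k−1)K from every vertex of B(z,2K). By induction it is hidden from all these vertices. Apply Lemma 6. ∎

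For geodesics, a minimal counterexample argument removes the restriction on length.

**Lemma 8.** Every geodesic at distance at least R from z is hidden from z.

*Proof.* Among all counterexamples (z,P), choose one with P shortest. Then P has at least one edge. Call a vertex of P *near* if its distance from z is less than R + 4K.

If there are near vertices, let M be the shortest subpath containing every edge of P incident with one. Its ends are within R + 4K of z. If there are none, let M be any edge of P. In both cases M is a geodesic of length between 1 and 2R + 8K. Write P as a concatenation P₁MP₂.

We claim that all three parts are hidden from every z′ ∈ B(z,4K).

If Pᵢ has positive length, each of its vertices is incident with an edge of P outside M, and so is not near. Thus Pᵢ is at distance at least R from z′. It is shorter than P, so it is hidden from z′ by minimality. If Pᵢ has length zero, it is trivially hidden.

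For M, put k = 2j + 8. The distance from z′ to M is at least R − 4K = (2k+1)K. The length of M is at most

$$(8j+50)K\le(24j+150)\,2^{j}(\mu+1)\le2^{k}(\mu+1).$$

So Lemma 7 applies, and the claim follows.

Every vertex of B(z,2K) is at distance at least R − 2K ≥ 2K from P. By Lemma 6, P₁M is hidden from each of these vertices. So is P₂, by the claim. A second application of Lemma 6 shows that P is hidden from z, a contradiction. ∎

### 2.3 The quadrangle

Suppose that

$$xy+uv-\max\{xu+yv,\;xv+yu\}=2D,\qquad D\ge2R+K .$$

Choose geodesics P from x to u, Q from v to y, and S from x to v. By Lemma 4, the distance between P and Q is at least D.

Along S, the distance to P starts at 0, ends at a value at least D, and changes by at most one per step. So some p ∈ S is at distance exactly R from P. Its distance from Q is at least R + K. Let q be the vertex of S that lies K steps beyond p towards v. Its distance from Q is at least R.

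By Lemma 8, P is hidden from p and Q is hidden from q. Since p ∈ I(q,x) and q ∈ I(p,v), we obtain

$$e(p;u,q)\le\mu,\qquad e(q;p,y)\le\mu .$$

Lemma 5 now gives uq + py ≤ pq + uy + μ. Hence

$$xy+uv\le(xp+py)+(uq+qv)\le xv+uy+\mu .$$

Thus 2D ≤ μ, contradicting D ≥ K > μ. This proves Theorem 1. ∎

### 2.4 Geodesic spaces

Allowing any positive tolerance in the overlap removes the Euclidean counterexample.

**Corollary 9.** A geodesic metric space X is Gromov hyperbolic if and only if there are ε > 0 and λ,μ ≥ 0 such that

$$e(v;u,w)\le\varepsilon,\quad e(w;v,x)\le\varepsilon,\quad vw>\lambda\quad\Longrightarrow\quad ux\ge uv+vw+wx-\mu .$$

*Proof.* Assume the condition. Form a graph G on the points of X by joining distinct points at distance at most ε. Since X is geodesic, the graph distance between p and q is ⌈pq/ε⌉.

If v lies between u and w in G, then e(v;u,w) < ε in X. Graph distance greater than ⌈λ/ε⌉ implies distance greater than λ in X. Hence G satisfies the (⌈λ/ε⌉, ⌈μ/ε⌉+3)-bow condition. By Theorem 1, δ(X) ≤ ε(δ(G)+1) < ∞.

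Conversely, let X be δ-hyperbolic. Fix ε > 0 and put λ = δ + ε. The premises give

$$uw+vx\ge uv+wx+2vw-2\varepsilon>uv+wx+2\delta .$$

The four-point condition then forces uw + vx ≤ ux + vw + 2δ. So the conclusion holds with μ = 2δ + 2ε. ∎

## 3. Proof of Theorem 2

Put n = ⌊(λ−1)(μ−8)/6⌋. If n = 0 the claimed bound is negative, so assume n ≥ 1. Let 1/η be a large integer. The vertices of G are the points of (ηℤ)² ∩ [0,n]². Two of them are adjacent when their Euclidean distance is at most 1.

Cut the segment between distinct vertices p and q into ⌈|p−q|/(1−2η)⌉ equal parts, and round the division points to nearest vertices. This gives a walk in G. So for small enough η,

$$|p-q|\le pq\le|p-q|+2\qquad\text{for all }p,q.\tag{3}$$

Let v ∈ I(u,w), w ∈ I(v,x) and vw > λ. Put a = |u−v|, b = |v−w| and c = |w−x|. By (3), b ≥ λ−1 and a + b ≤ uw ≤ |u−w| + 2. For the unit vector t = (w−v)/b,

$$2b\bigl(a-\langle v-u,t\rangle\bigr)=(a+b)^2-|u-w|^2\le4(a+b).$$

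Thus ⟨v−u,t⟩ ≥ a − 2 − 2a/b. Likewise ⟨x−w,t⟩ ≥ c − 2 − 2c/b. Since a,c ≤ √2·n,

$$ux\ge\langle x-u,t\rangle\ge a+b+c-4-\frac{6n}{\lambda-1}.$$

On the other hand, uv + vw + wx = uw + wx ≤ a + b + c + 4. The difference is at most 8 + 6n/(λ−1) ≤ μ, so G satisfies the (λ,μ)-bow condition.

Applying (3) to the four corners of the square gives

$$\delta(G)\ge(\sqrt2-1)n-2\ge\frac{(\lambda-1)(\mu-8)}{15}-3 .\qquad∎$$

## 4. Proof of Theorem 3

### 4.1 The upper bound

Let H = ΣG and suppose τ(H) ≤ ν, with ν ≥ 2 even. All distances in this subsection are in the bipartite graph H. As in [WZ], we bound the four-point defect by cutting a corner of a geodesic quadrangle. The task is to find a short cut far enough from that corner.

Fix a vertex x. The *level* of a vertex is its distance from x. A *ray* is a finite geodesic γ starting at x, and γ(r) denotes its vertex of level r.

The first lemma is Papasoglu's halving argument [P, Lemma 1.5]; see also [CN, §1] and [GP, §3]. The proof in [CN] applies it a second time, at an exponentially large width. We avoid this by averaging, so we need it only for widths up to 3ν.

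**Lemma 10.** For any two rays γ and γ′, the number of levels r with 2ν < d(γ(r),γ′(r)) ≤ 3ν is at most

$$F=6\nu\,2^{3\nu/2}.$$

*Proof.* For s ≤ t in the common domain of the rays, put

$$c(s,t)=d(\gamma(s),\gamma'(t))-(t-s).$$

This is a nonnegative even integer. By the triangle inequality, it does not increase when the interval [s,t] is enlarged.

Suppose there are more than F such levels. Select $2^{3\nu/2+1}$ of them, pairwise at least 3ν apart. We claim that if s and t are the first and last of 2ᵏ consecutive selected levels, then c(s,t) ≤ 3ν − 2k. For k = 3ν/2 + 1 this is a contradiction.

The case k = 0 holds by assumption. For k ≥ 1, let the two halves of these levels span [s,s′] and [t′,t]. Put h = 3ν − 2k + 2. If the claim fails, then parity, monotonicity and induction give

$$c(s,t)=c(s,s')=c(t',t)=h .$$

Consequently, both of the following routes from γ(s) to γ′(t) are geodesics:

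- follow γ to γ(t′), then take a geodesic to γ′(t);
- take a geodesic to γ′(s′), then follow γ′.

Since 0 ≤ h ≤ 3ν ≤ t′−s′, the vertex γ′(t′−h) lies on the second route. Its distance from γ(s) is t′−s, the same as that of γ(t′). So these two vertices are within ν of each other. Their levels differ by h, so h ≤ ν. It follows that d(γ(t′),γ′(t′)) ≤ 2ν, contrary to the choice of t′. ∎

For an integer s, an **s-chain of length n** is a sequence of rays γ₀, …, γₙ, each of length at least s, such that

$$d(\gamma_{i-1}(r),\gamma_i(r))\le\nu\qquad(1\le i\le n,\ 0\le r\le s).$$

Chains can be concatenated, and an s-chain is an s′-chain for every s′ ≤ s. If s ≤ 0, any two rays form an s-chain. We will use the following observation.

(∗) *If a walk of length n joins a vertex of γ to a vertex of γ′ and stays at levels at least s, then there is an s-chain from γ to γ′ of length max{n,1}.*

Indeed, choose a ray to each interior vertex of the walk. Adjacent vertices have different levels, so a geodesic from x to the lower one extends to a geodesic to the higher one. Interval thinness then gives the required bounds. It also covers the case n = 0.

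Put L = 36ν²F + ν.

**Lemma 11.** If two rays are joined by an s-chain of length n, they are joined by an (s−L)-chain of length at most n/2 + 3ν.

*Proof.* We may assume that s > L and n ≥ 1. Put m = 6ν, and cut the chain into b = ⌈n/m⌉ consecutive blocks of at most m steps. Call the block γᵢ, …, γₖ *wide at level r* if d(γᵢ(r),γₖ(r)) > 2ν.

Suppose this block is wide at a level r ≤ s. The first of its rays that is more than 2ν from γᵢ at level r is at most 3ν from γᵢ there. By Lemma 10, each block is therefore wide at no more than mF levels up to s. Averaging over the m²F levels in (s − m²F, s] gives a level r at which at most b/m blocks are wide.

Build a walk from γ₀(r) to γₙ(r) as follows. Cross each block that is not wide by one geodesic of length at most 2ν. Cross each wide block by visiting the level-r vertices of all its rays, using at most m geodesics of length at most ν. The total length is at most

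$$2\nu b+(b/m)\,m\nu=3\nu b\le n/2+3\nu .$$

The walk stays at levels at least r − ν ≥ s − L. Apply (∗). ∎

Put N = 2L + 6ν. Write (u|v) = (xu + xv − uv)/2, which is a nonnegative integer.

**Lemma 12.** Rays γ and γ′ ending at u and v are joined by a (u|v)-chain of length at most 2N.

*Proof.* Put g = (u|v) and n = xu − g. On a geodesic from u to v, let p₀ be the vertex at distance n from u. Its distance from v is xv − g.

Let p₀, p₁, …, pₙ = u be the part of this geodesic leading to u. The level of pₜ is at least xu − (n−t) = g + t. Choose a ray γₜ ending at pₜ for each t.

We show by downward induction on i, for 0 ≤ iL ≤ n, that there is a (g+iL)-chain from $\gamma_{iL}$ to γ of length at most N.

For the largest i, (∗) gives a chain of length at most L. For smaller i, apply Lemma 11 to the chain for i+1. Then prepend the chain that (∗) gives for the path $p_{iL},\dots,p_{(i+1)L}$. The resulting length is at most N/2 + 3ν + L = N.

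Taking i = 0 joins γ₀ to γ. The same argument joins γ₀ to γ′. ∎

Now take any vertices y,u,v, and rays ending at them. Put g = min{(u|y), (y|v)}. By Lemma 12, the rays to u and v are joined by a g-chain of length at most 4N. Their vertices of level g are therefore within 4Nν of each other. Cutting the corner at x gives

$$uv\le(xu-g)+4N\nu+(xv-g)=\max\{xu+yv,\;xv+yu\}-xy+4N\nu .$$

Since x was arbitrary, δ(H) ≤ 2Nν. Distances between vertices of G are doubled in H, so

$$\delta(G)\le N\nu=432\,\nu^4\,2^{3\nu/2}+8\nu^2\le433\,\nu^4\,2^{3\nu/2}.$$

### 4.2 The lower bound

Position-dependent weights are a standard way to make shortest paths in a grid unique; see, for example, [BTV]. We use a weighting in which the shortest paths also move only slightly when their ends move.

Take the square grid with nodes (i,j), 0 ≤ i,j ≤ n. Give every vertical edge length n, and every horizontal edge in row j length n + j. Subdivide the edges into unit edges to obtain Gₙ. This graph is planar and has maximum degree at most 4.

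**Geodesics between nodes.** Consider a path from (i,j) to (i′,j′), where j ≤ j′. If its lowest row is j − h, it has at least j′ − j + 2h vertical edges. It also has at least |i−i′| horizontal edges, each of length at least n + j − h. So its length is at least

$$n(j'-j)+|i-i'|(n+j)+h\,(2n-|i-i'|).$$

The last term is positive when h > 0. Hence there is a unique geodesic: it follows row j to column i′ and then goes up.

In symmetric form, the geodesic Γ(P,Q) between nodes P and Q goes down from P to the lower of their two rows, across, and up to Q. Suppose P′ and Q′ differ from P and Q by at most one in each coordinate. Then each node of Γ(P,Q) differs by at most one in each coordinate from some node of Γ(P′,Q′). It is therefore within 3n of that node.

**Thinness.** View Gₙ as a metric graph. Let σ and σ′ be geodesics between the same two points. We show that points on them at equal distance from the start are within 10n of each other. This is clear if their length is at most 2n.

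Otherwise both contain nodes. Their first nodes are equal or are the ends of one grid edge, and the same holds for their last nodes. Every point of σ is within 2n of a node of σ, and hence within 5n of σ′. It is then within 10n of the point of σ′ at the same distance from the start.

Subdivision doubles distances, so τ(ΣGₙ) ≤ 20n.

**Hyperbolicity.** For x = (0,0), y = (n,n), u = (n,0) and v = (0,n),

$$xy+uv=4n^2,\qquad xu+yv=3n^2,\qquad xv+yu=2n^2 .$$

So δ(Gₙ) ≥ n²/2. Taking n = ⌊ν/20⌋ proves the lower bound for ν ≥ 20, and it is trivial for ν < 20. ∎

## 5. What remains open

I do not know whether the logarithm in Theorem 1 can be removed. The constants have not been optimized, and for λ = 0 the constant of [DD] is better. Theorem 3 settles whether f is superlinear, but it does not decide whether f is bounded by a polynomial.
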